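# The optimal exponent in the quantitative Cramér–Wold theorem for projections of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well the $k$-dimensional projections of two probability measures on $\mathbb R^d$ control their Kantorovich distance. For the maximum over all projections, the critical Hölder exponent is
$$\Big(1+\frac{d(d-k)}{2d-k-1}\Big)^{-1}.$$
It is the same for measures on a ball and for measures with a bounded moment of any order above one. We also find the critical exponent for every $L^q$ average over projections. The main step is a sharp Sobolev-type inequality that bounds a frequency-localized function by the $L^1$ norms of its projections.

## 1. Introduction

Let $1\le k\le d-1$, and let $dE$ be the invariant probability measure on the Grassmannian $\mathrm{Gr}(d,k)$. Write $\pi_E\mu$ for the image of a measure or an integrable function under the orthogonal projection $P_E$. For $1\le q\le\infty$ put
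$$S_{k,q}(\mu,\nu)=\big\|W_1(\pi_E\mu,\pi_E\nu)\big\|_{L^q(dE)},$$
where $W_1$ is the Kantorovich distance. Thus $S_{1,1}$ is the sliced distance, $S_{1,\infty}$ is the max-sliced distance, and $S_{k,\infty}$ is the projection robust distance [PC, NR]. Clearly $S_{k,q}\le W_1$. The quantitative Cramér–Wold problem asks for the best $\alpha$ in the reverse inequality $W_1\le CS_{k,q}^\alpha$.

### Previous results

For measures on the unit ball, the following is known.

- For $S_{1,\infty}$, Bobkov and Götze [BG] obtained $\alpha=2/(d+2)$, improving on Hahn and Quinto [HQ]. Niles-Weed and Shkrob [NS] proved that this is optimal.
- For $S_{1,1}$, Carlier, Figalli, Mérigot and Wang [CFMW] obtained the optimal exponent $1/d$, improving on Bonnotte [Bo]. For $S_{k,1}$ they obtained $1/(d-k+1)$.
- The preprint [Sh] gives the sharp exponents for the sliced, max-sliced and mixed-norm sliced versions of every $W_p$.

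Under a moment assumption of order $\ell>1$, Bobkov and Götze obtained the exponent $2/(d\ell'+2)$ for $S_{1,\infty}$, where $\ell'=\ell/(\ell-1)$. They asked whether it is optimal. Terzioglu and Murray [TM] gave Hölder comparisons for the projection robust $W_2$ distance.

For $S_{k,\infty}$ with $2\le k\le d-2$, the best previous exponent that I know of is the one inherited from [BG] and [CFMW], namely $\max\{2/(d+2),\,1/(d-k+1)\}$.

### New results

Set
$$q_*=\frac{2d-k-1}{d-1},\qquad \gamma(q)=1+\frac{d-k-1}{\min(q,q_*)},\qquad \alpha(q)=\frac1{1+\gamma(q)}.$$
In particular $\gamma(\infty)=d(d-k)/(2d-k-1)$.

**Theorem 1.** *Let $1\le k\le d-1$ and $1\le q\le\infty$.*

*(a) Let $\ell>1$ and $0<\alpha<\alpha(q)$. If the $\ell$-th absolute moments of $\mu$ and $\nu$ are at most $b^\ell$, then*
$$W_1(\mu,\nu)\le C\,b^{1-\alpha}S_{k,q}(\mu,\nu)^\alpha,\qquad C=C(d,k,q,\ell,\alpha).$$
*If $k=1$, this also holds for $\alpha=\alpha(q)$.*

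*(b) For every large $N$ there are probability measures on the unit ball with*
$$W_1(\mu,\nu)\ge c/N,\qquad S_{k,q}(\mu,\nu)\le CN^{-1-\gamma(q)}\log N.$$
*Hence (a) fails for every $\alpha>\alpha(q)$.*

For $S_{k,\infty}$ this strictly improves the previous exponent whenever $2\le k\le d-2$. For planes in $\mathbb R^4$ it gives $5/13$ instead of $1/3$. For $k=d/2$ and large $d$ it gives about $3/d$ instead of $2/d$.

For $k=1$ the theorem answers the moment question of [BG]. If the constant may depend on $d$ and $\ell$, the optimal exponent is $2/(d+2)$ for every $\ell>1$. For $k\ge2$ we do not address the endpoint $\alpha=\alpha(q)$.

The upper bound comes from the following inequality. The *spectrum* of a function is the support of its Fourier transform, and $B_N=B(0,N)$. Put
$$\mathcal N_q(f)=\big\|\,\|\pi_Ef\|_{L^1(E)}\big\|_{L^q(dE)}.$$

**Theorem 2.** *Let $f\in L^1(\mathbb R^d)$ have spectrum in $\{1/2\le|\xi|\le2\}$.*

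*(a) For every $p>q_*$ we have $\|f\|_p\le C\,\mathcal N_{q_*}(f)$.*

*(b) For $1\le q\le\infty$, $\gamma'>\gamma(q)$ and $N\ge1$ we have $\|f\|_{L^1(B_N)}\le CN^{\gamma'}\mathcal N_q(f)$. If $k=1$, one may take $\gamma'=\gamma(q)$.*

*The constants do not depend on $f$ or $N$. Part (a) fails for $p<q_*$, even with $\mathcal N_\infty$ on the right.*

By duality, Theorem 1 also gives the cost of approximating a Lipschitz function by functions of $k$ linear forms.

**Corollary 3.** *Let $\gamma'>\gamma(\infty)$ and $0<\delta<1$. Every $1$-Lipschitz function on the unit ball is uniformly within $\delta$ of a finite sum $\sum_i g_i\circ P_{E_i}$, with $E_i\in\mathrm{Gr}(d,k)$ and $\sum_i\mathrm{Lip}(g_i)\le C\delta^{-\gamma'}$. This is false for $\gamma'<\gamma(\infty)$.*

### Method

To prove Theorem 2, we write a test function $r$ as a superposition of bounded functions of $k$ variables. The usual inversion formula uses the plane transform $Rr$, whose maximal function is hard to control. For $k=d-1$, the required bound is that of the Kakeya maximal conjecture, for frequency-localized functions.

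However, for $k\ge2$ the representation is not unique. We truncate $Rr$ at a multiple of an explicit function $\Lambda_r$ of the direction. We show that the resulting error $r'$ satisfies $\Lambda_{r'}\le\Lambda_r/2$, and then iterate. This needs only an $L^3$ estimate for $Rr$, which we prove using planes of one more dimension.

The iteration is in the spirit of [dLKK] and [BB]. Expanding powers of a plane transform goes back to Drury [Dr]. Section 4 uses the broad–narrow argument of Bourgain and Guth [BGu]. The examples in Section 9 adapt the constructions of [CFMW] and [NS].

## 2. Setup

Put
$$n=d-1,\qquad m=d-k,\qquad j=k-1=n-m.$$
Implicit constants may depend on $d$, $k$, the exponents, and the parameter $\varepsilon$ below. Other dependence is indicated.

### Planes

Write points as $z=(x,t)\in\mathbb R^n\times\mathbb R$, and let $D_t=-i\partial_t$. Write a frequency with positive last coordinate as $\xi=\tau(-\sigma,1)$, and call $\sigma\in\mathbb R^n$ its *slope*. The slopes of a function are those of its spectrum.

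A non-vertical $l$-plane is written $A=(V,s,y,u)$, meaning
$$A=\{(y+v,\,u+s\cdot v):v\in V\},\qquad V\in \mathrm{Gr}(n,l),\quad s\in V,\quad y\in V^\perp,\quad u\in\mathbb R.$$
Put
$$dA=dV\,ds\,dy\,du,\qquad h|_A(v)=h(y+v,u+s\cdot v),\qquad R_lh(A)=\int_V h|_A,\qquad R=R_m.$$
We use three elementary facts.

**(P1)** The spectrum of $h|_A$ lies in the set of points $\tau(s-P_V\sigma)$, where $\tau(-\sigma,1)$ ranges over the spectrum of $h$. In particular, if all slopes satisfy $|\sigma|\le H$, then $R_lh$ vanishes for $|s|>H$.

**(P2)** Plancherel's theorem in $u$ and then in $s$ gives
$$\iint|R_lh|^2\,ds\,du=(2\pi)^l\big\||D_t|^{-l/2}h\big\|^2_{L^2((y+V)\times\mathbb R)}.$$
Hence $\|R_lh\|_{L^2(dA)}^2=(2\pi)^l\||D_t|^{-l/2}h\|_2^2$. This defines $R_l$ on $L^2$ functions whose spectrum is separated from $\{\tau=0\}$.

**(P3)** On $\{|s|\le H\}$, the measures $dV\,ds$ and $dA$ are comparable to the invariant measures on linear and affine planes, with constants depending on $H$. Also $\iint|Rf|\,dy\,du=\|\pi_Ef\|_1$, where $E$ is the orthogonal complement of the direction of the plane.

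Fix a real function $\rho\in C_c^\infty$ supported in $\{1/4\le\tau\le4,\ |\sigma|\le1\}$ and equal to $1$ on
$$\Gamma=\{1/3\le\tau\le3,\ |\sigma|\le1/2\}.$$
Let $\mathcal H$ consist of the $L^2$ functions with compact spectrum in $\{1/4\le\tau\le4\}$. Let $\mathcal H_0$ be the subspace with slopes in $\{|\sigma|\le1\}$. By (P2), the operator $Q=(2\pi)^{-m}RD_t^m\rho(D)$ is bounded from $L^2$ to $L^2(dA)$, and
$$Q^*Rr=\rho(D)r\qquad(r\in\mathcal H_0).\tag{1}$$

### Caps

A *cap* is a pair $\theta=(a,\sigma_\theta)$, with *scale* $a=a_\theta\in\{1,2,4,\dots\}$ and $\sigma_\theta\in a^{-1}\mathbb Z^n$.

Let $J=100d$, and let $\chi$ be the $J$-fold convolution of the indicator of $[0,1]^n$. It is of class $C^{J-2}$ and is supported in $[0,J]^n$. For $h\in\mathcal H$, define $h_\theta$ by the Fourier multiplier $\chi(a(\sigma-\sigma_\theta))$. Put $C_1=J\sqrt n+2$.

The integer translates of $\chi$ sum to $1$, so $h=\sum_{a_\theta=a}h_\theta$ for each $a$.

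Given a power of two $K$, the *children* of $\theta$ are the caps $\theta'$ of scale $Ka$ with $\sigma_{\theta'}\in\sigma_\theta+a^{-1}[0,J]^n$. Taking the $J$-fold convolution of the identity $1_{[0,1)}=\sum_{i=0}^{K-1}1_{[0,1)}(K\,\cdot-i)$ gives
$$h_\theta=\sum_{\theta'\text{ child of }\theta}c_{\theta,\theta'}h_{\theta'},\qquad 0\le c_{\theta,\theta'}\le1.\tag{2}$$

Define
$$\mathcal L_\theta(x,t)=(ax,\ t+a\sigma_\theta\cdot x),\qquad T_\theta h=a^m\,h\circ\mathcal L_\theta.$$
The operator $T_\theta$ preserves $\tau$ and replaces the slope $\sigma$ by $a(\sigma-\sigma_\theta)$. On $l$-planes,
$$\mathcal L_\theta(V,s,y,u)=(V,\ s/a+P_V\sigma_\theta,\ ay,\ u+a\sigma_\theta\cdot y).$$
Consequently
$$d(\mathcal L_\theta A)=a^{n-2l}dA,\qquad RT_\theta h=(Rh)\circ\mathcal L_\theta,\qquad \|T_\theta h\|_2^2=a^{2m-n}\|h\|_2^2.\tag{3}$$
Since $T_\theta h_\theta=(T_\theta h)_{(1,0)}$, the map $h\mapsto h_\theta$ acts on $\mathcal H$ as convolution with a kernel of $L^1$ norm $O(1)$.

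### The truncation level

**From here through Section 6, assume $k\ge2$.** Fix $0<\varepsilon<1/8$, put $\beta=j-4\varepsilon$, and define the Morrey norm
$$\|h\|_{\mathcal M}^2=\sup_{z,\ b\ge1}b^{-\beta}\int_{B(z,b)}|h|^2.$$
It is translation invariant, so $\|\kappa*h\|_{\mathcal M}\le\|\kappa\|_1\|h\|_{\mathcal M}$. If the spectrum of $h$ lies in a fixed ball, then $\|h\|_\infty\lesssim\|h\|_{\mathcal M}$. A change of variables and a dyadic decomposition give, respectively,
$$\|h\circ\mathcal L\|_{\mathcal M}^2\le|\det\mathcal L|^{-1}\max(1,\|\mathcal L\|)^\beta\|h\|^2_{\mathcal M},\tag{4}$$
$$\int|h(z)|^2(1+|z-z_0|/b)^{-\beta'}dz\lesssim_{\beta'} b^\beta\|h\|^2_{\mathcal M}\qquad(b\ge1,\ \beta'>\beta).\tag{5}$$

For $h\in\mathcal H$, put
$$[h]_\theta=a_\theta^\varepsilon\|T_\theta h_\theta\|_{\mathcal M},\qquad \Lambda_h(V,s)=\sup_\theta\frac{[h]_\theta}{(1+a_\theta|s-P_V\sigma_\theta|)^d}.$$
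We regard $\Lambda_h$ as a function on planes of any dimension. It is positive, and possibly infinite, unless $h=0$.

Finally, fix a real Schwartz function $\varphi$ with $|\varphi|\le\varphi(0)=1$ and spectrum in $B_{1/20}$. Put $\varphi_b(z)=\varphi(z/b)$.

## 3. Two quartic estimates

For a Schwartz function $h$ and an $(m+1)$-plane $\Pi=(U,s,y,u)$, define
$$G_h(\Pi)=\iint_{U\times U}\frac{h|_\Pi(v)\,\overline{h|_\Pi(v')}}{|v-v'|}\,dv\,dv'=c\int_U\big|\widehat{h|_\Pi}(\zeta)\big|^2|\zeta|^{-m}d\zeta.\tag{6}$$
Thus $G_h(\Pi)^{1/2}$ is a seminorm in $h$.

**Lemma 4.** *Let $h_1,h_2$ be Schwartz functions with spectra in $\{1/8\le\tau\le8,\ |\sigma|\le H\}$. Then*
$$\int_{|s|\le H}R_{m+1}(|h_1|^2)\,R_{m+1}(|h_2|^2)\,d\Pi\lesssim_H\|h_1\|_2^2\|h_2\|_{\mathcal M}^2.\tag{7}$$
*If, in addition, the slopes of $h_1$ and $h_2$ lie in two balls at distance at least $1/H$, then*
$$\int_{|s|\le H}G_{h_1}G_{h_2}\,d\Pi\lesssim_H\|h_1\|_2^2\|h_2\|_{\mathcal M}^2.\tag{8}$$

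*Proof.* Constants may depend on $H$. Put $l=m+1$, so that $2\le l<d$. On the space of $d\times l$ matrices $Z$, choose a Schwartz function $\Theta\ge0$ with spectrum in the unit ball and with $\Theta\ge1$ on $\{\|Z\|\le2\}$.

The image of $\Theta\,dZ$ under $Z\mapsto Zv$ has density $O(|v|^{-d}(1+|w|/|v|)^{-2d})$ at the point $w$. Using (5) for $|v|\ge1$ and the sup bound for $|v|<1$, we obtain
$$\int\Theta(Z)|h_2(z+Zv)|^2dZ\lesssim(1+|v|)^{\beta-d}\|h_2\|_{\mathcal M}^2.$$
Since $\beta-d=-l-4\varepsilon$, it follows that
$$\iiint\Theta(Z)|h_1(z)|^2|h_2(z+Zv)|^2\log^2(2+|v|)\,dz\,dv\,dZ\lesssim\|h_1\|_2^2\|h_2\|_{\mathcal M}^2.\tag{9}$$

For a positive definite kernel $\kappa$ on $\mathbb R^l$ and a matrix $Z$ of full rank, put
$$g_i(z,Z)=\iint h_i(z+Zv)\overline{h_i(z+Zv')}\,\kappa(v-v')\,dv\,dv'\ \ge0,$$
$$I_\kappa=\int\Theta(Z)\sqrt{\det Z^TZ}\int_{(\operatorname{ran}Z)^\perp}g_1g_2\,dz\,dZ.$$

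Matrices with all singular values in $[1/2,2]$ form a rotation invariant set of positive measure, and they parametrize planes with bounded distortion. By (P3), the left side of (7) is therefore $O(I_{\delta_0})$. Likewise, by the Fourier form of (6), the left side of (8) is $O(I_{1/|v|})$. The quantity $I_{\delta_0}$ is the integral in (9) without the logarithm. This proves (7).

By Fatou's lemma, it remains to bound $I_\kappa$ uniformly for the positive definite kernels $\kappa(v)=e^{-\eta|v|^2}/|v|$, $\eta>0$. Expanding the product gives
$$I_\kappa=\int\kappa(v_1-v_2)\kappa(v_3-v_4)\,I(\mathbf v)\,d\mathbf v,$$
$$I(\mathbf v)=\iint\Theta(Z)\,h_1(z+Zv_1)\overline{h_1(z+Zv_2)}\,h_2(z+Zv_3)\overline{h_2(z+Zv_4)}\,dz\,dZ.$$
Here $z\in\mathbb R^d$, and $\mathbf v=(v_1,\dots,v_4)$ is taken modulo common translations, so any one $v_i$ may be set to zero. The integral converges absolutely, because $\kappa\in L^1$ and $\int\Theta|h_2(z+Zv)|\,dZ\lesssim_{h_2}(1+|v|)^{-d}$.

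By Fourier inversion, $I(\mathbf v)=0$ unless there are $\xi_1,\xi_2$ in the spectrum of $h_1$ and $\xi_3,\xi_4$ in that of $h_2$ with
$$\sum_i(-1)^i\xi_i=0,\qquad\Big|\sum_i(-1)^i\xi_i\otimes v_i\Big|\le1.\tag{10}$$
Let $\mathcal V$ be the set of such $\mathbf v$. We claim that its quadruples are almost collinear.

Choose a unit vector $e$ with $e\cdot(\sigma'-\sigma)\ge1/H$ for all slopes $\sigma$ of $h_1$ and $\sigma'$ of $h_2$. For $|c|\le H$, the number $\lambda_i=\tau_i(e\cdot\sigma_i-c)$ is a linear function of $\xi_i$ with bounded coefficients. So (10) gives
$$\sum_i(-1)^i\lambda_i=0,\qquad \sum_i(-1)^i\lambda_iv_i=O(1).$$
Taking $c=e\cdot\sigma_2$ yields
$$\lambda_4(v_4-v_1)=\lambda_3(v_3-v_1)+O(1),\qquad \lambda_3,\lambda_4\approx1.$$
Taking $c=e\cdot\sigma_4$ yields
$$\lambda_2(v_2-v_3)=\lambda_1(v_1-v_3)+O(1),\qquad -\lambda_1,-\lambda_2\approx1.$$
Thus, given $v_1$ and $v_3$, both $v_2$ and $v_4$ lie in a fixed tube of radius $O(1)$ and length $O(1+|v_1-v_3|)$. Since $l\ge2$,
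$$\iint1_{\mathcal V}\,\kappa(v_1-v_2)\kappa(v_3-v_4)\,dv_2\,dv_4\lesssim\log^2(2+|v_1-v_3|).$$

Now bound the product of the four functions in $I(\mathbf v)$ by
$$|h_1(z+Zv_1)h_2(z+Zv_3)|^2+|h_1(z+Zv_2)h_2(z+Zv_4)|^2.$$
The two terms contribute equally, because $\mathcal V$ is invariant under the simultaneous exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$. Hence $I_\kappa$ is bounded by a constant times (9). ∎

## 4. A cubic estimate

**Lemma 5.** *Let $0\ne h\in\mathcal H$ have slopes in $\{|\sigma|\le H\}$. Let $b\ge H\ge1$ and $F=\varphi_b^2h$. Then*
$$\int\frac{|RF|^3}{\Lambda_h}\,dA\lesssim_H b^\beta\|h\|_{\mathcal M}^2.$$

*Proof.* Constants may depend on $H$. Multiplying $h$ or $h_\theta$ by $\varphi_b$ or $\varphi_b^2$ produces a Schwartz function. It keeps $\tau$ in $[1/8,8]$ and moves slopes by at most $2H/b$.

**Step 1: passing to $(m+1)$-planes.** Let $A=(V,s,y,u)$ be an $m$-plane. Let $e\in V^\perp\subset\mathbb R^n$ be a unit vector, which exists because $k\ge2$. Then
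$$RF(A)=\frac1{2\pi}\int_{\mathbb R}R_{m+1}(D_tF)\big(A+\mathbb R(e,\lambda)\big)\,d\lambda.\tag{11}$$
To see this, put $\Psi(x,t)=RF(A+(xe,t))$ for $(x,t)\in\mathbb R^2$. The integrand equals $(2\pi)^{-1}\int\tau\widehat\Psi(-\lambda\tau,\tau)\,d\tau$, and its integral over $\lambda$ is $2\pi\Psi(0,0)$.

With $x=y\cdot e$, the plane in (11) is
$$\Pi=(V\oplus\mathbb Re,\ s+\lambda e,\ y-xe,\ u-\lambda x).$$
Thus $dA\,de\,d\lambda=d\Pi\,de\,dx$, where $de$ is the uniform probability measure on the appropriate sphere.

For fixed $\Pi$, the number $RF(A)$ is the integral of $F|_\Pi$ over the hyperplane $\{v\cdot e=x\}$. By Plancherel and polar coordinates, $\iint|RF(A)|^2dx\,de=cG_F(\Pi)$. Also $\Lambda_h(A)\ge\Lambda_h(\Pi)$, because orthogonal projection onto $V$ decreases distances.

Apply (11), averaged over $e$, to one of the three factors $|RF|$. Then Cauchy–Schwarz, (P1) and (P2) give
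$$\int\frac{|RF|^3}{\Lambda_h}dA\lesssim\int\frac{G_F\,|R_{m+1}D_tF|}{\Lambda_h}d\Pi\lesssim\|F\|_2\Big(\int_{|s|\le3H}\frac{G_F^2}{\Lambda_h^2}d\Pi\Big)^{1/2}.$$
By (5), $\|F\|_2^2\lesssim b^\beta\|h\|_{\mathcal M}^2$. It therefore suffices to prove
$$\int_{|s|\le3H}G_F^2\,\Lambda_h^{-2}\,d\Pi\lesssim b^\beta\|h\|_{\mathcal M}^2.\tag{12}$$

**Step 2: a pointwise decomposition.** For a cap of scale $a\le b/H$, put $F^\theta=\varphi_b^2h_\theta$. The slopes of $F^\theta$ and of $\varphi_bh_\theta$ lie in $B(\sigma_\theta,C_1/a)$.

Call two children of $\theta$ *separated* if $|\sigma_{\theta'}-\sigma_{\theta''}|\ge3C_1/(Ka)$. At most $C_0=(6C_1+1)^n$ children fail to be separated from a given one. Fix $K$ so large that $(2C_0)^4\le K^\varepsilon$.

For $\Pi=(U,s,y,u)$, write $\Pi\sim\theta$ if
$$a_\theta|s-P_U\sigma_\theta|\le C_2:=4H+3KC_1.$$
Define
$$\mathcal E_\theta=\big(a^mR_{m+1}(|\varphi_bh_\theta|^2)\big)^2+\sum_{\theta',\theta''}G_{F^{\theta'}}G_{F^{\theta''}}.$$
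The sum is over separated pairs of children, and is omitted if $Ka>b/H$. We claim that, for $|s|\le3H$,
$$G_F(\Pi)^2\lesssim\sum_{a_\theta\le b/H}a_\theta^\varepsilon\,1_{\Pi\sim\theta}\,\mathcal E_\theta(\Pi).\tag{13}$$

Fix $\Pi$, and write $\mathsf n(\theta)=G_{F^\theta}(\Pi)^{1/2}$. Among the $O(1)$ caps of scale $1$ with $h_\theta\ne0$, start with one that maximizes $\mathsf n$. It satisfies $\Pi\sim\theta$ and $G_F(\Pi)^{1/2}\lesssim\mathsf n(\theta)$. Given the current cap $\theta$, there are three cases.

*(i) $a|s-P_U\sigma_\theta|>2C_1$.* By (P1), the spectrum of $F^\theta|_\Pi$ lies in $\{|\zeta|\gtrsim1/a\}$. By (6), $\mathsf n(\theta)^4\lesssim\mathcal E_\theta(\Pi)$, and we stop.

*(ii) $Ka>b/H$.* We have
$$\sup_v\int\varphi_b^2|_\Pi(v')\,|v-v'|^{-1}dv'\lesssim b^m\lesssim a^m.$$
Schur's test in (6) gives $\mathsf n(\theta)^2\lesssim a^mR_{m+1}(|\varphi_bh_\theta|^2)(\Pi)$, and again we stop.

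*(iii) Neither holds.* Every child $\theta'$ then satisfies $\Pi\sim\theta'$. Let $\theta'$ maximize $\mathsf n$ among the children, and let $\theta''$ maximize it among those separated from $\theta'$. By (2),
$$\mathsf n(\theta)\le C_0\,\mathsf n(\theta')+O_K(1)\,\mathsf n(\theta'').$$
If $\mathsf n(\theta)\le2C_0\mathsf n(\theta')$, continue with $\theta'$. Otherwise $\mathsf n(\theta)^4\lesssim\mathsf n(\theta')^2\mathsf n(\theta'')^2\le\mathcal E_\theta(\Pi)$, and we stop.

The process terminates by (ii). After $i$ steps the scale is $a=K^i$, and the accumulated loss in $\mathsf n^4$ is at most $(2C_0)^{4i}\le a^\varepsilon$. This proves (13).

**Step 3: integration.** Substitute $\Pi=\mathcal L_\theta\Pi'$. The condition $\Pi\sim\theta$ becomes $|s'|\le C_2$, and $d\Pi=a^{n-2m-2}d\Pi'$. For any Schwartz function $g$,
$$G_g(\Pi)=a\,G_{T_\theta g}(\Pi'),\qquad a^mR_{m+1}(|g|^2)(\Pi)=a\,R_{m+1}(|T_\theta g|^2)(\Pi').$$
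Lemma 4, together with (3) and $|\varphi_b|\le1$, now gives
$$\int_{\Pi\sim\theta}\mathcal E_\theta\,d\Pi\lesssim\sum_{\theta',\theta''}\|\varphi_bh_{\theta'}\|_2^2\,\|T_\theta h_{\theta''}\|_{\mathcal M}^2.$$
Here $\theta'$ and $\theta''$ range over $\theta$ and its children of scale at most $b/H$.

By (4), whenever $\Pi\sim\theta$,
$$\|T_\theta h_{\theta''}\|_{\mathcal M}\lesssim a^{-\varepsilon}[h]_{\theta''}\lesssim a^{-\varepsilon}\Lambda_h(\Pi).$$
So the left side of (12) is at most a constant times
$$\sum_{a\le b}a^{-\varepsilon}\sum_{a_\theta=a}\|\varphi_bh_\theta\|_2^2.$$

For each dyadic $a\le b$ we have the local orthogonality bound
$$\sum_{a_\theta=a}\int|h_\theta|^2(1+|z|^2/b^2)^{-d}\,dz\lesssim\int|h|^2(1+|z|^2/b^2)^{-d}\,dz.$$
Indeed, cut the relevant multipliers $\chi_\theta$ off smoothly to $1/8\le\tau\le8$. They have bounded overlap and satisfy $|\partial^\nu\chi_\theta|\lesssim b^{|\nu|}$ for $|\nu|\le d$. Leibniz's rule gives $\|\sum_\theta\chi_\theta\Phi_\theta\|^2\lesssim\sum_\theta\|\Phi_\theta\|^2$ for the norm
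$$\|\Phi\|^2=\sum_{|\nu|\le d}b^{-2|\nu|}\|\partial^\nu\Phi\|_2^2.$$
By Plancherel, this is the dual of the stated bound.

Applying (5) and summing over $a$ proves (12). ∎

## 5. Planes through a ball

Let $\Omega_b$ be the set of $m$-planes with $|s|\le C_1$ that meet $B_b$.

**Lemma 6.** *Let $b,L\ge1$. If $h\in L^2$ has spectrum in $\{|\xi|\approx L,\ \tau\ge1/8\}$, then*
$$\int_{\Omega_b}|Rh|^2dA\lesssim L^{-m}\int|h(z)|^2(1+|z|/b)^{-j}dz.$$

*Proof.* By approximation, assume that $h$ is Schwartz. By (P3), we may use invariant measures and cover $\mathrm{Gr}(d,m)$ by finitely many charts. In each chart we use orthonormal coordinates $z=(v,w)\in\mathbb R^m\times\mathbb R^k$. It suffices to estimate the $L^2(dy\,dZ)$ norm of
$$Xh(y,Z)=\int h(v,y+Zv)\,dv$$
over $|y|\le2b$ and $k\times m$ matrices with $\|Z\|\le1$.

This function depends only on $\widehat h$ on $\{|\xi_v|\le|\xi_w|\}$. At each such point of the spectrum, some coordinate of $\xi_w$ has size $\approx L$.

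Let $\Delta_i$ be the difference operator in $w_i$ with step $c/L$, where $c$ is small. Its symbol has modulus $\approx1$ where $|\xi_{w_i}|\approx L$. A smooth partition of unity in frequency therefore gives
$$Xh=\sum_{i=1}^kX\Delta_i^mh_i,\qquad h_i=h*L^d\psi_i(L\,\cdot),$$
with fixed Schwartz functions $\psi_i$. Since $bL\ge1$, these convolutions are uniformly bounded on $L^2((1+|z|/b)^{-j}dz)$.

Fix $i$. We may replace $h_i$ by its restriction $h_i'$ to $\{|w|\le(m+2)b+|v|\}$, since no other values are used. Let $y'$, $Z'$ and $w'$ consist of the $j$ rows other than the $i$-th.

Integrate over all values of the $i$-th rows of $y$ and $Z$, using (P2) with $w_i$ in the role of $t$. Since $|e^{ic\tau/L}-1|^{2m}|\tau|^{-m}\lesssim L^{-m}$, we get
$$\iint|X\Delta_i^mh_i'|^2\,dy\,dZ\lesssim L^{-m}\int|h_i'(v,w)|^2\,\big|\{Z':\|Z'\|\le1,\ |w'-Z'v|\le2b\}\big|\,dv\,dw.$$
The measure of this set is $O((1+|v|/b)^{-j})$. On the support of $h_i'$ we have $1+|v|/b\approx1+|z|/b$. This proves the lemma. ∎

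## 6. Truncating the inversion formula

**Proposition 7.** *There is a constant $\lambda=\lambda(d,k,\varepsilon)$ with the following property. For every $r\in\mathcal H_0$, the function*
$$r'=Q^*\big(Rr\cdot1_{\{|Rr|>\lambda\Lambda_r\}}\big)\in\mathcal H_0$$
*satisfies $\Lambda_{r'}\le\frac12\Lambda_r$.*

*Proof.* Assume $r\ne0$, and fix a cap $\theta$ of scale $a$. We may assume $|\sigma_\theta|\le1+C_1$, since otherwise $r'_\theta=0$. Put
$$\omega=\sup_{a_{\theta'}\le a}\frac{[r]_{\theta'}}{(1+a_{\theta'}|\sigma_{\theta'}-\sigma_\theta|)^d},\qquad \omega_0=a^{-\varepsilon}\omega.$$
For $a_{\theta'}\le a$ we have
$$1+a_{\theta'}|s-P_V\sigma_{\theta'}|\le(1+a_{\theta'}|\sigma_{\theta'}-\sigma_\theta|)(1+a|s-P_V\sigma_\theta|).$$
Hence $\omega(1+a|s-P_V\sigma_\theta|)^{-d}\le\Lambda_r(V,s)$, and it suffices to prove
$$\|T_\theta r'_\theta\|_{\mathcal M}\le\omega_0/2.\tag{14}$$

**Step 1: rescaling.** Put
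$$h=T_\theta r,\qquad w=\big(Rr\cdot1_{\{|Rr|>\lambda\Lambda_r\}}\big)\circ\mathcal L_\theta.$$
For a cap $\vartheta$, the cap $\vartheta^*=(aa_\vartheta,\ \sigma_\theta+\sigma_\vartheta/a)$ satisfies $T_\vartheta h_\vartheta=T_{\vartheta^*}r_{\vartheta^*}$. It follows that $\Lambda_h\le\Lambda_r\circ\mathcal L_\theta$, and so
$$|w|\le|Rh|\,1_{\{|Rh|>\lambda\Lambda_h\}}.\tag{15}$$

Use a smooth dyadic partition in the slope to write $h=\sum_{L=1,2,4,\dots}h^{(L)}$. Here $h^{(L)}$ has slopes with $|\sigma|\le2L$, and with $|\sigma|\ge L/2$ if $L>1$. Only $L\lesssim a$ occur. We claim that
$$\|h^{(L)}\|_{\mathcal M}^2\lesssim L^{m-2\varepsilon}\omega_0^2.\tag{16}$$

Let $a'=\max(1,a/L)$, so that $a/a'\approx L$. Then $h^{(L)}$ is the convolution of $\sum_{\theta'}T_\theta r_{\theta'}$ with a kernel of $L^1$ norm $O(1)$. The sum is over $O(1)$ caps of scale $a'$ with $a'|\sigma_{\theta'}-\sigma_\theta|\lesssim1$. The map
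$$\mathcal L_{\theta'}^{-1}\mathcal L_\theta(x,t)=\big(ax/a',\ t+a(\sigma_\theta-\sigma_{\theta'})\cdot x\big)$$
has norm $O(L)$ and determinant $\approx L^n$. By (4),
$$\|T_\theta r_{\theta'}\|_{\mathcal M}^2\lesssim L^{2m-n+\beta}(a')^{-2\varepsilon}\omega^2\approx L^{m-2\varepsilon}\omega_0^2.$$
This proves (16).

**Step 2: the discarded part is small near every ball.** Let $\delta>0$. We show that, for $\lambda$ large in terms of $\delta$,
$$\int_{z_0+\Omega_b}|w|^2dA\le\delta^2\omega_0^2b^\beta\qquad(z_0\in\mathbb R^d,\ b\ge1).\tag{17}$$
By translation invariance, take $z_0=0$.

Let $H$ be a large power of two, and put
$$h^\flat=\sum_{L<H}h^{(L)},\qquad F=\varphi_{Hb}^2h^\flat.$$
Then
$$h-F=\sum_{L<H}(1-\varphi_{Hb}^2)h^{(L)}+\sum_{L\ge H}h^{(L)}.$$
The term indexed by $L$ has spectrum in $\{|\xi|\approx L\}$. Moreover $|1-\varphi_{Hb}^2(z)|\lesssim H^{-\varepsilon}(|z|/b)^\varepsilon$. Apply Lemma 6 to each term. Then use (5), noting that $j-2\varepsilon>\beta$, and (16). This gives
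$$\|R(h-F)\|_{L^2(\Omega_b)}\lesssim\Big(\sum_{L<H}H^{-\varepsilon}L^{-\varepsilon}+\sum_{L\ge H}L^{-\varepsilon}\Big)\omega_0b^{\beta/2}\lesssim H^{-\varepsilon}\omega_0b^{\beta/2},$$
with constants independent of $H$.

At each plane, one of $|R(h-F)|$ and $|RF|$ is at least $|Rh|/2$. So (15) implies
$$|w|^2\le4|R(h-F)|^2+\frac{8|RF|^3}{\lambda\Lambda_h}.$$
The function $h^\flat$ is the convolution of $h$ with a kernel of $L^1$ norm $O(1)$, so $\Lambda_{h^\flat}\lesssim\Lambda_h$. By (16), $\|h^\flat\|_{\mathcal M}\lesssim_H\omega_0$. Lemma 5, applied to $h^\flat$ with radius $Hb$, now gives
$$\int_{\Omega_b}|w|^2dA\le\big(CH^{-2\varepsilon}+C_H/\lambda\big)\,\omega_0^2b^\beta.$$
Choosing first $H$ and then $\lambda$ proves (17).

**Step 3: back-projection.** By (3),
$$\langle T_\theta r_\theta',\psi\rangle=\langle w,R\,\mathsf m(D)\psi\rangle,$$
where, in the coordinates $(\sigma,\tau)$,
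$$\mathsf m=(2\pi)^{-m}\tau^m\chi(\sigma)\,\rho(\sigma_\theta+\sigma/a,\tau).$$
This symbol has slopes in $\{|\sigma|\le C_1\}$. Its kernel is $O((1+|z|)^{2-J})$, uniformly in $\theta$.

Let $\psi$ be supported in $B(z_0,b)$. By (P2), $\|R\,\mathsf m(D)\psi\|_2\lesssim\|\psi\|_2$. For $i\ge1$, the kernel bound shows that the $L^2$ norm of $R\,\mathsf m(D)\psi$ outside $z_0+\Omega_{2^ib}$ is $O(2^{-id}\|\psi\|_2)$. Splitting into dyadic shells and using (17), we obtain
$$|\langle T_\theta r_\theta',\psi\rangle|\lesssim\delta\,\omega_0\,b^{\beta/2}\|\psi\|_2.$$
Thus $\|T_\theta r'_\theta\|_{\mathcal M}\lesssim\delta\omega_0$. A small choice of $\delta$ gives (14). ∎

**Corollary 8.** *If $f\in L^1$ has spectrum in $\Gamma$ and $r\in\mathcal H_0$, then*
$$|\langle f,r\rangle|\lesssim\mathcal N_q(f)\,\|\Lambda_r\|_{L^{q'}(dV\,ds)},\tag{18}$$
*where $V$ ranges over $\mathrm{Gr}(n,m)$ and $q'$ is the conjugate exponent of $q$.*

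*Proof.* Assume that the last norm is finite. Put $r_0=r$ and $r_{i+1}=r_i'$, so that $\Lambda_{r_i}\le2^{-i}\Lambda_r$. By (1), $\langle f,r_i\rangle=\langle Qf,Rr_i\rangle$. Hence
$$|\langle f,r_i\rangle-\langle f,r_{i+1}\rangle|\le\lambda2^{-i}\int|Qf|\,\Lambda_r\,dA.$$
The function $Qf$ vanishes for $|s|>1$, and $\iint|Qf|\,dy\,du\lesssim\|\pi_Ef\|_1$. By (P3) and Hölder's inequality, the integral is bounded by a constant times the right side of (18).

Finally, fix $(V,s)$ with $|s|\le1$ and $\Lambda_r(V,s)<\infty$. Then
$$\|r_i\|_\infty\lesssim\max_{a_\theta=1}[r_i]_\theta\lesssim\Lambda_{r_i}(V,s)\to0.$$
So $\langle f,r_i\rangle\to0$, and summing over $i$ proves (18). ∎

## 7. The inequalities of Theorem 2

We have $\mathcal N_q(f*\kappa)\le\|\kappa\|_1\mathcal N_q(f)$. By a smooth partition of unity in frequency and rotations, we may therefore assume that $f$ has spectrum in $\Gamma$.

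Let $g$ be bounded with compact support, and put $r=\rho(D)g$. Then $\langle f,g\rangle=\langle f,r\rangle$. Note that $q_*'=(n+m)/m$ and $d/q_*'=\gamma(\infty)$.

**Part (a) for $k\ge2$.** By Bernstein's inequality, we may assume $q_*<p\le2$. We have
$$d(1-2/p')<d(1-2/q_*')=j\,\frac{n+1}{n+m}\le j.$$
For small $\varepsilon$, Hölder's inequality therefore gives $\|\cdot\|_{\mathcal M}\lesssim\|\cdot\|_{p'}$. Consequently
$$[r]_\theta\lesssim a^{\varepsilon+m-n/p'}\|r_\theta\|_{p'}.$$
Interpolation between $L^2$ and $L^\infty$ gives $\sum_{a_\theta=a}\|r_\theta\|_{p'}^{p'}\lesssim\|g\|_{p'}^{p'}$. Since $q_*'>p'$ and $m=(n+m)/q_*'$, we get
$$\int\Lambda_r^{q_*'}dV\,ds\lesssim\sum_\theta a_\theta^{-m}[r]_\theta^{q_*'}\lesssim\|g\|_{p'}^{q_*'}\sum_a a^{q_*'(\varepsilon+n/q_*'-n/p')}.$$
The dyadic sum converges for small $\varepsilon$. Thus
$$\|\Lambda_r\|_{q_*'}\lesssim\|g\|_{p'},\tag{19}$$
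and (18) proves (a).

**Part (b) for $k\ge2$.** If $q\ge q_*$, apply (a) and Hölder's inequality, with $p$ close to $q_*$.

Now let $q<q_*$ and $|g|\le1_{B_N}$. For each cap with $r_\theta\ne0$,
$$|T_\theta r_\theta|\lesssim a^m\,(1+|z|)^{-2d}*1_{\{|x|\le N/a,\ |t|\le CN\}}.$$
If $a\le N$, the squared Morrey norm of this indicator is at most a constant times
$$\sup_{1\le b\le CN}b^{1-j+4\varepsilon}\min(b,N/a)^n\lesssim N^{4\varepsilon}(N/a)^{m+1}.$$
If $a>N$, the indicator may be replaced inside the convolution by $C(N/a)^n1_{\{|x|\le1,\ |t|\le CN\}}$. In both cases $[r]_\theta\lesssim N^{m+3\varepsilon}$.

Hence $\|\Lambda_r\|_\infty\lesssim N^{m+3\varepsilon}$, while (19) gives $\|\Lambda_r\|_{q_*'}\lesssim N^{d/p'}$. Interpolation bounds $\|\Lambda_r\|_{q'}$ by a power of $N$. As $p\to q_*$ and $\varepsilon\to0$, its exponent tends to
$$\frac d{q'}+m\Big(1-\frac{q_*'}{q'}\Big)=1+\frac{m-1}q=\gamma(q).$$
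Now (18) proves (b).

**The case $k=1$.** Here $m=n$ and $q_*=2$, and no truncation is needed. By (1), the bound (18) holds with $\Lambda_r$ replaced by $\Lambda(s)=\sup_u|Rr(s,u)|$.

Bernstein's inequality in $u$ and (P2) give $\|\Lambda\|_2\lesssim\|g\|_2$. If $|g|\le1_{B_N}$, then also $\|\Lambda\|_\infty\lesssim N^n$. The preceding arguments now give (a) for $p\ge2$, and (b) with $\gamma'=\gamma(q)$. ∎

## 8. Proof of Theorem 1(a)

By scaling, assume $b=1$. Put $M=S_{k,q}(\mu,\nu)$ and $\gamma'=1/\alpha-1$. Let $\eta_\delta$ be a smooth even mollifier supported in $B_\delta$.

Let $g$ be $1$-Lipschitz and supported in $B_T$. Let $N\ge1$ and $\delta=T/N$. We claim that
$$\Big|\int g*\eta_\delta\,d(\mu-\nu)\Big|\lesssim N^{\gamma'}M.\tag{20}$$

Take Littlewood–Paley kernels $\psi_L$, $L\in2^{\mathbb Z}$, with spectra in $\{L/2\le|\xi|\le2L\}$. Put
$$\kappa_L=\nabla\Delta^{-1}(\eta_\delta*\psi_L),\qquad f_L=(\mu-\nu)*\kappa_L.$$
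Then $(\mu-\nu)*\eta_\delta=\sum_L\operatorname{div}f_L$ in $L^2$. So the left side of (20) is at most $\sum_L\|f_L\|_{L^1(B_T)}$.

Using an optimal coupling of $\pi_E\mu$ and $\pi_E\nu$, we get
$$\|\pi_Ef_L\|_1\lesssim\|\nabla\kappa_L\|_1\,W_1(\pi_E\mu,\pi_E\nu).$$
By the rapid decay of $\widehat\eta$, it follows that $\mathcal N_q(f_L)\lesssim(1+L\delta)^{-\gamma'-1}M$.

If $LT\ge1$, Theorem 2(b), rescaled, gives
$$\|f_L\|_{L^1(B_T)}\lesssim(LT)^{\gamma'}\mathcal N_q(f_L).$$
If $LT<1$, we use $|\widehat{f_L}(\xi)|\le\|\pi_Ef_L\|_1$ for $\xi\in E$. Averaging over $E$ gives $\|f_L\|_\infty\lesssim L^d\mathcal N_1(f_L)$, and hence
$$\|f_L\|_{L^1(B_T)}\lesssim(LT)^d\mathcal N_q(f_L).$$
Summing over $L$ proves (20).

Now let $g$ be any $1$-Lipschitz function with $g(0)=0$. A dyadic partition of unity gives $g=\sum_{i\ge0}g_i$, where each $g_i$ is $O(1)$-Lipschitz and supported in $B_{2^{i+1}}$. For $i\ge1$, the function $g_i$ vanishes on $B_{2^{i-1}}$.

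Put $t_i=2^{-i(\ell-1)}$. For $N\ge8$ and $\delta=2^{i+1}/N$, the moment bound gives
$$\int|g_i-g_i*\eta_\delta|\,d(\mu+\nu)\lesssim t_i/N.$$
Together with (20), this yields
$$\Big|\int g_i\,d(\mu-\nu)\Big|\lesssim t_i/N+N^{\gamma'}M.$$
The same bound holds for $0<N<8$, because the left side is $O(t_i)$. Optimizing over $N$ gives $O(t_i^{1-\alpha}M^\alpha)$. This is summable in $i$, and Kantorovich duality completes the proof. ∎

## 9. Sharpness

For a signed measure $f$ of total mass zero, let $\|f\|_{KR}$ be the supremum of $\int g\,df$ over $1$-Lipschitz functions $g$.

**Proof of Theorem 1(b).** We superpose thin oscillating plates with random normals. Choose
$$\varrho=N^{d/(n+m)}\ \text{ if }q\ge q_*,\qquad \varrho=N\ \text{ if }q<q_*,\qquad K=\lfloor N^d/\varrho^n\rfloor.$$
In both cases $\varrho\le N$, $K\le\varrho^m$ and $K\varrho^n\approx N^d$.

*One plate.* Fix nonzero real smooth functions $\zeta$ and $\psi$ supported in the unit balls of $\mathbb R^n$ and $\mathbb R$, with $\zeta$ radial. For a unit vector $e$, put
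$$\Phi_e(z)=\zeta(P_{e^\perp}z/\varrho)\,\psi(z\cdot e),\qquad \Psi_e=\partial_e^{d+1}\Phi_e.$$
Suppose $\delta=\operatorname{dist}(e,E)>0$. Then $E^\perp$ contains a unit vector $\delta e+e'$ with $e'\perp e$. The operator $\pi_E$ annihilates derivatives along this vector, so
$$\pi_E\Psi_e=(-\delta)^{-d}\pi_E\partial_e\partial_{e'}^d\Phi_e.$$
Since $\|\pi_E\partial_eh\|_{KR}\le\|h\|_1$, we obtain
$$\|\pi_E\Psi_e\|_{KR}\lesssim\varrho^nX(e,E),\qquad X(e,E)=(1+\varrho\operatorname{dist}(e,E))^{-d}.\tag{21}$$

*The normals.* If either $e$ or $E$ is uniformly random, then $\mathbb P(\operatorname{dist}(e,E)\le\delta)\lesssim\delta^m$. Hence $\mathbb EX\lesssim\varrho^{-m}$.

Take independent uniform vectors $e_1,\dots,e_K$, and put $Y(E)=\sum_iX(e_i,E)$. Since $0\le X\le1$ and $K\le\varrho^m$, we have $\mathbb E\exp Y(E)\lesssim1$.

The function $Y$ changes by at most a constant factor when $E$ moves by $1/\varrho$, and $\mathrm{Gr}(d,k)$ has a $1/\varrho$-net with $\varrho^{O(1)}$ elements. By a union bound, we can fix the normals so that $\sup_EY\lesssim\log N$. Since $\int Y\,dE\lesssim K\varrho^{-m}$, it follows that
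$$\|Y\|_{L^q(dE)}\lesssim(K\varrho^{-m})^{1/q}\log N.\tag{22}$$

*The positions.* Let $f=\sum_i\pm\Psi_{e_i}(\cdot-z_i)$, with independent random signs and independent uniform points $z_i\in B_N$. Then $f$ has integral zero and is supported in $B_{3N}$. Also $\|f\|_1+\|\nabla f\|_1\lesssim N^d$. By independence,
$$\mathbb E\|f\|_2^2\approx K\varrho^n\approx N^d,\qquad \mathbb E\|f\|_4^4\lesssim K\varrho^n+(K\varrho^n)^2N^{-d}\lesssim N^d.$$
Hölder's inequality gives $\mathbb E\|f\|_1\gtrsim N^d$. Fix a realization with $\|f\|_1\gtrsim N^d$.

Mollification gives
$$\|f\|_1\le\delta\|\nabla f\|_1+C\delta^{-1}\|f\|_{KR}.$$
Taking $\delta$ to be a small constant shows that $\|f\|_{KR}\gtrsim N^d$.

*The measures.* Let $\mu$ and $\nu$ be the normalized positive and negative parts of $f$, dilated by $1/(3N)$. Then $W_1(\mu,\nu)\gtrsim1/N$. By (21) and (22),
$$S_{k,q}(\mu,\nu)\lesssim N^{-1-d}\varrho^n(K\varrho^{-m})^{1/q}\log N\approx N^{-1-\gamma(q)}\log N.$$
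This proves Theorem 1(b). ∎

**The last assertion of Theorem 2.** Suppose that $\|f\|_p\lesssim\mathcal N_\infty(f)$ held for some $p<q_*$. By Hölder's inequality, Theorem 2(b) would hold for $q=\infty$ and some $0<\gamma'<\gamma(\infty)$. The argument of Section 8 would then contradict Theorem 1(b). ∎

**Proof of Corollary 3.** Consider the inequality
$$\|f\|_{KR}\le\delta\|f\|_{TV}+L\sup_E\|\pi_Ef\|_{KR}\tag{23}$$
for all signed measures $f$ of mass zero on the unit ball. By the Hahn–Banach theorem, (23) holds exactly when every $1$-Lipschitz function has uniform distance at most $\delta$ from the convex set of finite sums $\sum_i g_i\circ P_{E_i}$ with $\sum_i\mathrm{Lip}(g_i)\le L$.

By homogeneity and optimization in $\delta$, the inequality (23) with $L=C\delta^{-\gamma'}$ for all $0<\delta<1$ is equivalent, up to constants, to
$$W_1\lesssim S_{k,\infty}^{1/(1+\gamma')}$$
on the unit ball. Both assertions now follow from Theorem 1. ∎
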